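\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\def\End{\operatorname{End}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\ind{\operatorname{ind}\nolimits}
\def\id{\operatorname{id}\nolimits}
\def\ch{\operatorname{ch}\nolimits}
\def\Spec{\operatorname{Spec}\nolimits}
\def\Sym{\operatorname{Sym}\nolimits}
\def\Ga{{\mathbb G}_a}
\def\Gm{{\mathbb G}_m}
\def\bQ{\overline{Q}}
\def\tG{\widetilde{G}}

\title[Stable modules are numerically stable]{Stable modules for normal subgroup schemes are numerically stable in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $N$ is a normal subgroup of finite index in a group $G$, then every $G$-stable representation of $N$ has a finite multiple that extends to $G$. We prove that the same is true for every normal subgroup scheme of every affine group scheme of finite type over an algebraically closed field of characteristic $p>0$. This settles the question of numerical stability studied by Parshall and Scott after Cline and Donkin. In characteristic zero the statement holds for a given quotient $G/N$ precisely when its unipotent radical has dimension at most one. The main step is to show that in characteristic $p$ every rational cohomology class of degree at least two is annihilated by tensoring with a nonzero finite dimensional module. There are applications to projective, rigid and endotrivial modules.
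\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$, and let $N$ be a normal subgroup scheme. A basic problem of Clifford theory is to recognize the finite dimensional $N$-modules that come from $G$. Such a module $V$ must be \emph{$G$-stable}, that is, isomorphic to its twists by the elements of $G$. Stability does not force $V$ to extend to $G$, even for finite groups. The natural converse asks only that $V$ be \emph{numerically $G$-stable}, meaning that $V^{\oplus n}$ extends to $G$ for some $n\geq 1$.

When $N$ has finite index, a stable module is numerically stable, because the induced module restricts to a multiple of $V$. This is the setting of Cline's stable Clifford theory \cite{Cl}. When $G/N$ has positive dimension the induced module is infinite dimensional, and the argument breaks down. The question of whether stable modules for algebraic groups are numerically stable goes back to Donkin, and it is the subject of the paper \cite{PS} of Parshall and Scott. The motivating case is that of a projective module for a Frobenius kernel of a reductive group, where the Humphreys--Verma conjecture asks for $n=1$. Parshall and Scott proved that these modules are numerically stable. More generally, they gave a positive answer in the reductive setting, under additional hypotheses on $V$ and its socle \cite[Theorem 1.1]{PS}. As far as we know, that is the strongest earlier result.

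In this paper we answer the question in general: \emph{in characteristic $p>0$, every finite dimensional $G$-stable $N$-module is numerically $G$-stable} (Theorem~\ref{T:main}). The groups need not be smooth, connected or reductive, and there is no further condition on $V$. If $G/N$ is smooth and connected and the derived group of its reductive quotient is simply connected, then $n$ can be taken to be a power of $p$.

Section 2 reduces the problem to one about the cohomology of $Q=G/N$. The ideas in this reduction are known. The group of intertwining operators that we use is classical in Clifford theory, and was used for algebraic groups by Donkin (see \cite{PS}). Successive obstructions in degree two, attached to the powers of the radical of $\End_N(V)$, appear in \cite{Th} for finite groups and in \cite{RW} for algebraic groups. The idea of removing an obstruction by tensoring with a $Q$-module is due to Parshall and Scott.

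The new ingredient is in Section 3. There we prove that in characteristic $p$, for every class $\alpha\in H^i(Q,W)$ with $i\geq 2$, there is a finite dimensional module $T\neq 0$ such that $\alpha\otimes\id_T=0$. We call this the annihilation theorem. It fails in degree one. Its proof is hardest for unipotent groups, where we construct $T$ by deforming a tensor product along a square-zero operator. The construction depends on the fact that in characteristic $p$ the identity matrix can be a commutator.

In Section 4 we show that, for smooth connected $G$ in characteristic $p$, every module without self-extensions, every endotrivial module and every $N$-summand of a $G$-module has a multiple that extends to $G$. Section 5 treats characteristic zero. There the answer is positive for all pairs $(G,N)$ with a given quotient $Q$ if and only if the unipotent radical of $Q$ has dimension at most one. We end with a two dimensional module for the center of the Heisenberg group which is stable, but has no multiple that extends.

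\section{Stability and numerical stability}

Throughout the paper $k$ is an algebraically closed field, and in this section its characteristic is arbitrary. A \emph{group} is an affine group scheme of finite type over $k$, and a subgroup is a closed subgroup scheme. All modules are rational. They are finite dimensional, except that coefficient modules in cohomology, and the cohomology groups themselves, may have infinite dimension. We use the standard properties of quotients, induction and rational cohomology in \cite[Part I]{Jan}. In particular, cohomology commutes with direct limits, so each class comes from a finite dimensional submodule of its coefficient module. We write $R_u(Q)$ for the unipotent radical of a smooth group $Q$.

Let $N$ be a normal subgroup of a group $G$, put $Q=G/N$, and let $\rho:N\to GL(V)$ be a representation. For a commutative $k$-algebra $R$ and $g\in G(R)$, let $V_R^g$ be the space $V_R=V\otimes R$ with $N_R$ acting by $n\mapsto\rho(gng^{-1})$.

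\begin{defi}
The module $V$ is \emph{$G$-stable} if $V_R^g\cong V_R$ for every finite dimensional commutative $k$-algebra $R$ and every $g\in G(R)$. It is \emph{numerically $G$-stable} if there are an integer $n\geq 1$ and a $G$-module $M$ with $M|_N\cong V^{\oplus n}$.
\end{defi}

A numerically stable module is stable. Indeed, the action of $g$ is an isomorphism $M_R\cong M_R^g$, and the Krull--Schmidt theorem holds for $N_R$-modules of finite dimension over $k$.

Let $\tG(V)$ be the closed subgroup of $G\times GL(V)$ whose $R$-points are the pairs $(g,x)$ such that $x:V_R\to V_R^g$ is an isomorphism of $N_R$-modules. The kernel of the projection $\pi:\tG(V)\to G$ is the unit group $E^\times$ of the algebra $E=\End_N(V)$. This kernel is smooth. The map $n\mapsto(n,\rho(n))$ identifies $N$ with a normal subgroup of $\tG(V)$, and we put
\[
\Gamma(V)=\tG(V)/N .
\]
The following lemma shows that our definition of stability is the usual one when $G$ is smooth. Part (c) is the argument of \cite[Theorem 4.1]{CN}.

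\begin{lemma}\label{L:stable}
\begin{itemize}
\item[(a)] $V$ is $G$-stable if and only if $\pi$ is a quotient map. In this case there is an exact sequence
\[
1\longrightarrow E^\times\longrightarrow\Gamma(V)\longrightarrow Q\longrightarrow 1,
\]
and if it splits then $V$ extends to $G$.
\item[(b)] If $Q$ is smooth and $V^g\cong V$ for all $g\in G(k)$, then $V$ is $G$-stable.
\item[(c)] Suppose that $Q$ is smooth and connected. If the modules $V^g$, $g\in G(k)$, lie in finitely many isomorphism classes, then $V$ is $G$-stable. In particular, direct summands of $G$-stable modules are $G$-stable.
\end{itemize}
\end{lemma}

\begin{proof}
The image $G'$ of $\pi$ is a subgroup of $G$ containing $N$. If $V$ is stable, then $G'$ contains all points of $G$ with values in finite dimensional algebras, so $G'=G$. Conversely, if $G'=G$, then $\pi$ is smooth and surjective. It is then surjective on $R$-points for finite dimensional $R$, and $V$ is stable. Given a splitting $s:Q\to\Gamma(V)$, the inverse image of $s(Q)$ in $\tG(V)$ contains $N$ and maps isomorphically onto $G$. Its projection to $GL(V)$ extends $\rho$. This proves (a).

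The group $G'(k)$ is the stabilizer of the isomorphism class of $V$. So $(G'/N)(k)$ equals $Q(k)$ in case (b), and has finite index in $Q(k)$ in case (c). In both cases $G'/N=Q$. The last assertion follows from the Krull--Schmidt theorem.
\end{proof}

The next lemma reduces the problem to smooth connected quotients.

\begin{lemma}\label{L:finite}
Let $H$ be a subgroup of $G$ containing $N$ such that the scheme $G/H$ is finite. If $V$ is $G$-stable and numerically $H$-stable, then it is numerically $G$-stable.
\end{lemma}

\begin{proof}
Let $M$ be an $H$-module with $M|_N\cong V^{\oplus n}$. Write $G/H=\Spec R$ and $I=\ind_H^GM$. Thus $I$ consists of the functions $f\in M\otimes k[G]$ with $f(gh)=h^{-1}f(g)$. It is a finitely generated $R$-module on which $N$ acts $R$-linearly, and $I\otimes_Rk[G]\cong M\otimes k[G]$ by faithfully flat descent.

The map $G\to\Spec R$ is faithfully flat of finite presentation, and $R$ is artinian. Hence there are an $R$-algebra $R'$, free of some finite rank $d\geq 1$, and a point $g\in G(R')$ lying over $\Spec R'\to\Spec R$. To see this, apply \cite[17.16.2]{EGA} to each local factor of $R$, and take powers of the resulting algebras to make the ranks equal. Evaluation at $g$ is an isomorphism $I\otimes_RR'\to M_{R'}$. For a point $y$ of $N$ we have
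\[
(yf)(g)=f(y^{-1}g)=(g^{-1}yg)f(g).
\]
Therefore $I\otimes_RR'\cong(V_{R'}^{g^{-1}})^{\oplus n}\cong V_{R'}^{\oplus n}$ as $N$-modules. So the $G$-module $I^{\oplus d}$ restricts to a direct sum of $n\dim R'$ copies of $V$.
\end{proof}

We now come to the cohomological condition. For a class $\alpha\in H^i(Q,W)$ and a finite dimensional $Q$-module $T$, let
\[
\alpha_T\in H^i(Q,W\otimes\End T)\cong\Ext^i_Q(T,W\otimes T)
\]
be the image of $\alpha$ under $w\mapsto w\otimes\id_T$. As an extension class it is $\alpha\otimes\id_T$. We have $(\alpha_T)_{T'}=\alpha_{T\otimes T'}$. The operation $\alpha\mapsto\alpha_T$ commutes with restriction, inflation, maps of coefficients and connecting homomorphisms.

\begin{defi}
A module $T$ \emph{annihilates} $\alpha$ if $T$ is nonzero and finite dimensional and $\alpha_T=0$. The group $Q$ has the \emph{annihilation property} if, for every $Q$-module $W$, every class in $H^2(Q,W)$ is annihilated by some module.
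\end{defi}

\begin{prop}\label{P:extend}
Suppose that $Q=G/N$ is smooth and connected and has the annihilation property. Let $V$ be a $G$-stable $N$-module.
\begin{itemize}
\item[(a)] $V^{\oplus n}$ extends to $G$ for some $n\geq 1$.
\item[(b)] Suppose also that the derived group of $Q/R_u(Q)$ is simply connected, and that the annihilating modules can always be chosen of dimension a power of a fixed prime $p$. Then $n$ can be taken to be a power of $p$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{L:stable}(c), and by taking a least common multiple, we may assume that $V$ is indecomposable. Then $E=k\oplus J$, where $J$ is the radical of $E$.

For a finite dimensional vector space $Y\neq 0$, the $N$-module $Y\otimes V$ is stable and has endomorphism algebra $\End Y\otimes E$. Put $\Gamma_Y=\Gamma(Y\otimes V)$. This group is smooth by Lemma~\ref{L:stable}(a). It acts on $\End Y\otimes E$ by conjugation, and being smooth it preserves the powers of the radical. So for $i\geq 1$ we have normal subgroups
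\[
U_i(Y)=1+\End Y\otimes J^i
\]
of $\Gamma_Y$. By a \emph{splitting of level $i$} we mean a space $Y$ together with a homomorphism $s:Q\to\Gamma_Y/U_i(Y)$ which is a section of the projection to $Q$. Since $J$ is nilpotent, it suffices by Lemma~\ref{L:stable}(a) to find splittings of all levels.

We start with level $1$. The group $\widehat Q=\Gamma_k/U_1(k)$ is a central extension of $Q$ by $\Gm$. Every weight of $\Gm$ occurs in $k[\widehat Q]$, since this algebra maps onto $k[\Gm]$. Hence there is a nonzero finite dimensional representation $\sigma:\widehat Q\to GL(Y)$ with $\sigma(c)=c^{-1}$ for $c\in\Gm$. The formula $(g,x)\mapsto(g,\sigma(g,x)\otimes x)$ defines a homomorphism $\Gamma_k\to\Gamma_Y$ over $Q$. It sends $E^\times=\Gm\times U_1(k)$ into $U_1(Y)$, and so induces a splitting of level $1$.

Now let $(Y,s)$ be a splitting of level $i$. The quotient $U_i(Y)/U_{i+1}(Y)$ is the vector group of
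\[
W=\End Y\otimes J^i/J^{i+1},
\]
and $Q$ acts linearly on $W$ through $s$. Pulling back $\Gamma_Y/U_{i+1}(Y)$ along $s$ gives an extension of $Q$ by this vector group. As $Q$ is affine, the extension has a section as a map of schemes. It therefore has a class $\alpha\in H^2(Q,W)$, and $s$ lifts to level $i+1$ if and only if $\alpha=0$ \cite[II, \S3]{DG}.

Let $\tau:Q\to GL(T)$ annihilate $\alpha$. The formula $(g,x)\mapsto(g,\tau(g)\otimes x)$ defines a homomorphism $\Gamma_Y\to\Gamma_{T\otimes Y}$ over $Q$, which sends $1+w\in U_j(Y)$ to $1+\id_T\otimes w\in U_j(T\otimes Y)$. It carries $s$ to a splitting $(T\otimes Y,s')$ of level $i$. It also maps the extension attached to $s$ to the extension attached to $s'$. On kernels this is the map $w\mapsto\id_T\otimes w$ from $W$ to the tensor product module $\End T\otimes W$. So the class attached to $s'$ is $\alpha_T=0$, and $s'$ lifts to level $i+1$. This proves (a).

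The integer $n$ obtained is the dimension of $\sigma$ times the dimensions of the modules $T$ that were used. For (b) it is enough to show that $\sigma$ can be one dimensional. The derived group of $\widehat Q/R_u(\widehat Q)$ maps to the derived group of $Q/R_u(Q)$ by a central isogeny, whose kernel is its intersection with $\Gm$. By hypothesis this kernel is trivial. So $\Gm$ embeds in the largest torus quotient of $\widehat Q$, and the character $c\mapsto c^{-1}$ extends to $\widehat Q$.
\end{proof}

\section{The annihilation theorem}

In this section $k$ has characteristic $p>0$, and $q$ denotes a power of $p$.

We first consider $Z=\Ga$. An element $a$ of $Z$ acts on $k[z]$ by $z\mapsto z+a$. Let $S_q$ be the submodule of polynomials of degree less than $q$. Put $t=z^q$, and let $U$ be the submodule spanned by $1,t,\dots,t^{p-1}$. Multiplication of polynomials gives isomorphisms of $Z$-modules
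\[
k[z]\cong S_q\otimes k[t],\qquad S_{pq}\cong S_q\otimes U .
\]
On any finite dimensional $Z$-module the action of $a$ is a polynomial in $a$ with operator coefficients. Let $\nu$ be the coefficient of $a^{q(p-1)}$. It commutes with $Z$. On $U$ it sends $t^{p-1}$ to $1$ and the other powers of $t$ to $0$. On $S_q\otimes U$ it is $\id\otimes\nu$. In particular, $\nu\neq0$ and $\nu^2=0$ on $S_{pq}$.

Left and right multiplication by $\nu$ on $\End S_{pq}$ induce operators on $H^1(Z,W\otimes\End S_{pq})$. We write them as $v\mapsto\nu v$ and $v\mapsto v\nu$.

\begin{lemma}\label{L:Ga}
Let $W$ be a $Z$-module.
\begin{itemize}
\item[(a)] Let $h\in H^1(Z,W)$. For all large $q$ there is a $Z$-invariant element $m$ of $W\otimes\End S_q$ such that $h_{S_{pq}}$ is represented by the cocycle $a\mapsto a^{pq}\,m\otimes\nu$. In particular, there is a class $v\in H^1(Z,W\otimes\End S_{pq})$ with
\[
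h_{S_{pq}}=\nu v=v\nu .
\]
\item[(b)] Every class in $H^2(Z,W)$ is annihilated by $S_{pq}$ for all large $q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Represent $h$ by a polynomial $f\in W\otimes k[z]$ with $f(a+b)=f(a)+a\cdot f(b)$, and take $q>\deg f$. The element $F(z)=-f(-z)$ of the module $W\otimes k[z]$ satisfies
\begin{equation}\label{E:F}
a\cdot F-F=f(a)\otimes 1 .
\end{equation}
The action of $k[z]$ on itself by multiplication is a $Z$-equivariant map
\[
\mu:k[z]\longrightarrow\End_{k[t]}(k[z])=\End S_q\otimes k[t].
\]
It takes polynomials of degree less than $q$ to elements of degree at most one in $t$. Write $(1\otimes\mu)F=m_0+mt$ with $m_0,m\in W\otimes\End S_q$. Applying $1\otimes\mu$ to \eqref{E:F} gives
\[
a\cdot m_0+(a\cdot m)(t+a^q)-m_0-mt=f(a)\otimes\id .
\]
Comparing coefficients of $t$ shows that $m$ is invariant. Comparing constant terms shows that $h_{S_q}$ is represented by $a\mapsto a^qm$.

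We repeat this computation with the decomposition $k[t]\cong U\otimes k[t^p]$ and the equation $a\cdot t-t=a^q$. Multiplication by $t$ has the form $x+\nu t^p$ with $x\in\End U$. Therefore
\[
a^q\id_U=a\cdot x-x+a^{pq}\nu .
\]
Tensoring this with $m$, we find that $h_{S_{pq}}=(h_{S_q})_U$ is represented by $a\mapsto a^{pq}m\otimes\nu$. For $v$ we take the class of $a\mapsto a^{pq}m\otimes\id_U$.

(b) Let $\alpha\in H^2(Z,W)$. We may assume that $W$ is finite dimensional. The class $\alpha$ maps to zero in the cohomology of an injective module containing $W$, and hence in that of some finite dimensional module $I\supseteq W$. So $\alpha$ is the image of a class $h\in H^1(Z,I/W)$ under the connecting homomorphism. Up to sign, it is the cup product $h'\cup h$, where $h'\in H^1(Z,\Hom(I/W,W))$ is the class of $I$ and the coefficients are paired by evaluation.

For $T=S_{pq}$ we get $\alpha_T=\pm h'_T\cup h_T$, where the two factors $\End T$ are paired by composition. By (a), for large $q$ this product is represented by a cocycle of the form
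\[
(a,b)\longmapsto a^{pq}b^{pq}\,(m'm)\otimes\nu^2 ,
\]
and this is zero.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{P:solvable}
Let $Q$ be a smooth connected solvable group. Then every class $\alpha\in H^2(Q,W)$ is annihilated by a module whose dimension is a power of $p$.
\end{prop}

\begin{proof}
We use induction on $\dim Q$. If $Q$ is a torus, then $H^2(Q,W)=0$. Otherwise $Q$ has a normal subgroup $Z\cong\Ga$ \cite[10.6, 10.9]{Bo}, and conjugation on $Z$ is given by $gag^{-1}=\chi(g)a$ for a character $\chi$ of $Q$. The proposition holds for $\bQ=Q/Z$. All the groups involved are smooth, so identities may be checked on $k$-points.

Rescaling the variable $z$ shows that each $S_q$ is $Q$-stable. By Proposition~\ref{P:extend}, applied to the pair $(Q,Z)$, there is a $Q$-module $T(q)$ of $p$-power dimension whose restriction to $Z$ is the tensor product of $S_q$ with a trivial module. Thus Lemma~\ref{L:Ga}(b), and the last assertion of Lemma~\ref{L:Ga}(a), hold with $T(pq)$ in place of $S_{pq}$.

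\smallskip
\emph{Step 1: the restriction to $Z$.} For large $q$ the module $T=T(pq)$ annihilates the restriction of $\alpha$ to $Z$. Replacing $\alpha$ by $\alpha_T$ and $W$ by $W\otimes\End T$, we may assume that this restriction is zero.

For any $Q$-module $X$, the Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{Jan} gives an exact sequence
\begin{equation}\label{E:LHS}
H^2(\bQ,X^Z)\to\ker\bigl(H^2(Q,X)\to H^2(Z,X)\bigr)\to H^1(\bQ,H^1(Z,X)),
\end{equation}
natural in $X$. The action of $g$ on $H^1(Z,X)$ takes the class of a cocycle $\phi$ to the class of $a\mapsto g\cdot\phi(g^{-1}ag)$. Let
\[
f:\bQ\longrightarrow H^1(Z,W)
\]
be a cocycle representing the image of $\alpha$ in the last term. For a $Q$-module $T$ put
\[
A(T)=H^1(Z,W\otimes\End T),
\]
and let $f_T:\bQ\to A(T)$ be the cocycle $g\mapsto f(g)_T$. By naturality, $f_T$ represents the image of $\alpha_T$. In Steps 2 and 3 we construct a module $T'$ for which $f_{T'}$ is a coboundary.

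\smallskip
\emph{Step 2: division by $\nu$.} The values of $f$ span a finite dimensional space. Choose $q$ so large that Lemma~\ref{L:Ga}(a) applies to a basis of this space, and put $T_1=T(pq)$. The operator $\nu$ on $T_1$ commutes with $Z$ and satisfies
\[
\nu^2=0,\qquad g\nu g^{-1}=\chi(g)^{q(p-1)}\nu .
\]
So $L=k\nu$ is a $\bQ$-module, and left and right multiplication are $\bQ$-homomorphisms $L\otimes A(T_1)\to A(T_1)$. Hence
\[
C_1=\{v\in A(T_1):\nu v=v\nu\}
\]
is a submodule, and there is an exact sequence of $\bQ$-modules
\begin{equation}\label{E:nu}
0\longrightarrow K\longrightarrow L\otimes C_1\longrightarrow\nu C_1\longrightarrow0 .
\end{equation}
By the choice of $q$, the cocycle $f_{T_1}$ takes its values in $\nu C_1$. The connecting homomorphism sends its class in $H^1(\bQ,\nu C_1)$ to a class in $H^2(\bQ,K)$. By induction the latter is annihilated by a $\bQ$-module $T_2$ of $p$-power dimension.

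Put $T=T_1\otimes T_2$, and write $\nu$ also for $\nu\otimes\id$. As $Z$ acts trivially on $T_2$, we have $A(T)=A(T_1)\otimes\End T_2$. Let $C=C_1\otimes\End T_2$, so that $\nu v=v\nu$ for all $v\in C$. Tensor \eqref{E:nu} with $\End T_2$. The long exact sequence shows that the class of $f_T$ in $H^1(\bQ,\nu C)$ lifts to $H^1(\bQ,L\otimes C)$. In other words, there are a finite dimensional submodule $C_0\subseteq C$, a cocycle $g\mapsto\nu\otimes v(g)$ of $\bQ$ with values in $L\otimes C_0$, and an element $w\in\nu C$ such that
\begin{equation}\label{E:divide}
f_T(g)=\nu v(g)+g\cdot w-w .
\end{equation}

\smallskip
\emph{Step 3: a deformation.} Consider the $\bQ$-algebra
\[
P=\Sym(C_0^*)/(c^p:c\in C_0^*),
\]
of dimension $p^{\dim C_0}$. For $v\in C_0$ let $D_v$ be the derivation of $P$ with $D_v(c)=c(v)$ for $c\in C_0^*$. It is well defined because $k$ has characteristic $p$. We also write $c$ for the operator of multiplication by $c$. The maps $v\mapsto D_v$ and $c\mapsto c$ into $\End P$ are $\bQ$-homomorphisms, and
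\begin{equation}\label{E:weyl}
D_v\,c-c\,D_v=c(v)\id_P .
\end{equation}

For $g\in Q$ put
\[
b(g)=\nu\otimes D_{v(g)}\in\End(T\otimes P).
\]
This is a cocycle of $Q$, since it is the image of $g\mapsto\nu\otimes v(g)$ under a homomorphism of modules. It vanishes on $Z$. Its values lie in the submodule $L\otimes\End P$, whose elements commute with $Z$ and have pairwise products equal to zero. Let $\tau$ be the representation of $Q$ on $T\otimes P$, and define
\[
\tau'(g)=(1+b(g))\,\tau(g).
\]
Then
\[
\tau'(g)\tau'(h)=(1+b(g))(1+g\cdot b(h))\,\tau(gh)=(1+b(gh))\,\tau(gh).
\]
So $\tau'$ is a rational representation. Let $T'$ be the corresponding module.

The representations $\tau$ and $\tau'$ agree on $Z$. Therefore $A(T')=A(T)\otimes\End P$ as vector spaces. Write $g\cdot x$ for the tensor product action on this space. The action on $A(T')$ is then
\[
g*x=(1+b(g))\,(g\cdot x)\,(1-b(g)).
\]
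Let $(v_i)$ and $(c_i)$ be dual bases of $C_0$ and $C_0^*$, and put
\[
e=\sum_iv_i\otimes c_i\in A(T)\otimes\End P .
\]
Then $g\cdot e=e$. We have $\nu v_i=v_i\nu$ and $\nu v_i\nu=0$. So by \eqref{E:weyl},
\[
g*e-e=\sum_i\nu v_i\otimes\bigl(D_{v(g)}c_i-c_iD_{v(g)}\bigr)=\nu v(g)\otimes\id_P .
\]
The elements of $\nu C$ are killed by $\nu$ on both sides, so $g*(w\otimes\id_P)=(g\cdot w)\otimes\id_P$. Setting $x=e+w\otimes\id_P$ and using \eqref{E:divide}, we obtain
\[
g*x-x=f_T(g)\otimes\id_P=f_{T'}(g).
\]
Thus $f_{T'}$ is a coboundary.

\smallskip
\emph{Step 4: conclusion.} By \eqref{E:LHS}, the class $\alpha_{T'}$ is the image of a class
\[
\beta\in H^2\bigl(\bQ,(W\otimes\End T')^Z\bigr).
\]
By induction $\beta$ is annihilated by a $\bQ$-module $T_3$ of $p$-power dimension. Then $T'\otimes T_3$ annihilates $\alpha$, and its dimension is a power of $p$.
\end{proof}

We pass to an arbitrary group by inducing from a Borel subgroup.

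\begin{thm}[Annihilation theorem]\label{T:annihilation}
Let $Q$ be a group over $k$, let $W$ be a $Q$-module, and let $\alpha\in H^i(Q,W)$ with $i\geq2$. Then $\alpha$ is annihilated by a nonzero finite dimensional $Q$-module. If $Q$ is smooth and connected and the derived group of $Q/R_u(Q)$ is simply connected, then the module can be chosen of dimension a power of $p$.
\end{thm}

\begin{proof}
Embedding $W$ in an injective module shows that $\alpha$ is the image of a class of degree $i-1$ under a connecting homomorphism. So we may assume that $i=2$.

Let $B$ be a Borel subgroup of the identity component of $Q_{\mathrm{red}}$. The scheme $Q/B$ is proper, because it is separated and the proper scheme $Q_{\mathrm{red}}/B$ maps onto it. By Chevalley's theorem, $B$ is the stabilizer of a line in a $Q$-module. The dual of this line is a character $\lambda$ of $B$ whose associated sheaf $\mathcal L(\lambda)$ on $Q/B$ is ample.

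By Proposition~\ref{P:solvable}, some $B$-module $T$ annihilates the restriction of $\alpha$ to $B$. So does $T'=T\otimes\lambda^{\otimes m}$, for every $m$. We have $R^j\ind_B^QT'=H^j(Q/B,\mathcal L(T'))$ by \cite[I.5.12]{Jan}. By Serre's theorems, for all large $m$ the module $I=\ind_B^QT'$ is nonzero and finite dimensional, and $R^j\ind_B^QT'=0$ for $j>0$.

Let $\varepsilon:I\to T'$ be the evaluation map. By the generalized tensor identity \cite[I.4.8]{Jan}, the module $W\otimes T'$ is acyclic for induction, and it induces to $W\otimes I$. Therefore restriction to $B$, followed by composition with $1\otimes\varepsilon$, is an isomorphism
\[
\Ext^2_Q(I,W\otimes I)\longrightarrow\Ext^2_B(I,W\otimes T')
\]
(see \cite[I.4.5]{Jan}). It sends $\alpha\otimes\id_I$ to
\[
(1\otimes\varepsilon)\circ(\alpha\otimes\id_I)=(\alpha\otimes\id_{T'})\circ\varepsilon=0 .
\]
So $I$ annihilates $\alpha$.

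For the last assertion, fix a maximal torus of $B$. Let $\mathcal W$ be the Weyl group of $Q/R_u(Q)$, and let $\Phi^+$ be its set of positive roots, chosen so that $B$ corresponds to the negative roots. Take $T$ of $p$-power dimension. For each $y\neq1$ in $\mathcal W$ there is a semisimple $B$-module with character $y(\ch T)$. Tensoring $T$ with all of these, we may assume that $\ch T$ is $\mathcal W$-invariant. The hypothesis gives a character $\varrho$ with value $1$ on each simple coroot, and $\mathcal L(\varrho)$ is ample. Take $\lambda=\varrho$ and $m=q-1$ with $q$ large. The character of $I$ is the Euler characteristic of $\mathcal L(T')$. By Brauer's formula \cite[II.5.8]{Jan}, it is the product of $\ch T$ and the Weyl character of highest weight $(q-1)\varrho$. Weyl's dimension formula now gives $\dim I=q^{|\Phi^+|}\dim T$.
\end{proof}

The bound $i\geq2$ is sharp. If $T$ annihilated the class of the cocycle $a\mapsto a$ in $H^1(\Ga,k)$, then some operator $x$ on $T$ would be conjugate to $x+a\id_T$ for all $a\in k$. This is impossible, since $x$ has a finite nonempty set of eigenvalues.

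The main result now follows.

\begin{thm}\label{T:main}
Let $G$ be an affine group scheme of finite type over an algebraically closed field of characteristic $p>0$. Let $N$ be a normal subgroup scheme, and let $V$ be a finite dimensional $N$-module. Then $V$ is $G$-stable if and only if $V^{\oplus n}$ extends to a rational $G$-module for some $n\geq1$.

If $Q=G/N$ is smooth and connected and the derived group of $Q/R_u(Q)$ is simply connected, then $n$ can be taken to be a power of $p$.
\end{thm}

\begin{proof}
We saw in Section 2 that numerically stable modules are stable. Suppose that $V$ is $G$-stable, and let $H$ be the inverse image in $G$ of the identity component of $Q_{\mathrm{red}}$. Then $H/N$ is smooth and connected, and $G/H$ is finite. By Theorem~\ref{T:annihilation} and Proposition~\ref{P:extend}(a), $V$ is numerically $H$-stable. By Lemma~\ref{L:finite} it is numerically $G$-stable. The last assertion follows from Theorem~\ref{T:annihilation} and Proposition~\ref{P:extend}(b).
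\end{proof}

Simple connectivity cannot be omitted from the last assertion. Let $p$ be odd, let $G=SL_2$, and let $V$ be the nontrivial character of the center. A $G$-module that restricts to a multiple of $V$ has only odd weights, so its dimension is even.

\section{Applications}

We continue to assume that $k$ has characteristic $p>0$ and that $N$ is a normal subgroup of $G$. For a connected group, stability is automatic for modules that do not move in families. Theorem~\ref{T:main} then produces $G$-modules.

\begin{thm}\label{T:rigid}
Suppose that $G$ is connected and that $\Ext^1_N(V,V)=0$. Then $V$ is numerically $G$-stable.
\end{thm}

\begin{proof}
Let $R$ be a finite dimensional commutative local algebra, and let $g\in G(R)$ reduce to the identity of $G(k)$. Reduction is a surjection of $N$-modules $V_R^g\to V$ whose kernel is filtered by copies of $V$. By hypothesis it splits. The splitting extends to an $R$-linear map $V_R\to V_R^g$, which is an isomorphism by Nakayama's lemma.

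So the image of $\tG(V)$ in $G$ contains every infinitesimal neighborhood of the identity. It is therefore an open subgroup, and it equals $G$. Thus $V$ is $G$-stable by Lemma~\ref{L:stable}(a), and Theorem~\ref{T:main} applies.
\end{proof}

For reductive groups the following corollary is the theorem of Parshall and Scott \cite{PS} mentioned in the introduction.

\begin{cor}
Let $G$ be any connected group, and let $G_r$ be its $r$th Frobenius kernel. Every finite dimensional projective $G_r$-module has a nonzero multiple that extends to $G$.
\end{cor}

In \cite[Proposition 5.4]{CN} the theorem of Parshall and Scott is applied to certain $G_r$-summands of $G$-modules, with $G$ reductive and with a condition on the socle of the summand. Neither condition is needed.

\begin{cor}
Suppose that $G/N$ is smooth and connected. Then every direct summand of the restriction to $N$ of a finite dimensional $G$-module is numerically $G$-stable.
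\end{cor}

\begin{proof}
Combine Lemma~\ref{L:stable}(c) with Theorem~\ref{T:main}.
\end{proof}

When $N$ is finite, a module $V$ is called \emph{endotrivial} if $\End V$ is the direct sum of $k$ and a projective module. Such a module can have self-extensions, so Theorem~\ref{T:rigid} need not apply. However, Carlson and Nakano proved that a finite group scheme has only finitely many isomorphism classes of endotrivial modules of each dimension \cite[Theorem 2.4]{CN}, and they deduced that these modules are stable under connected groups. We can strengthen that conclusion.

\begin{thm}
Suppose that $N$ is finite and that $Q=G/N$ is smooth and connected. Then for every endotrivial $N$-module $V$ there is an $n\geq1$ such that $V^{\oplus n}$ extends to $G$. If $Q$ is solvable, or semisimple and simply connected, then $n$ can be taken to be a power of $p$.
\end{thm}

\begin{proof}
The twists $V^g$, $g\in G(k)$, are endotrivial of the same dimension, so they lie in finitely many isomorphism classes. Apply Lemma~\ref{L:stable}(c) and Theorem~\ref{T:main}.
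\end{proof}

\section{Examples where no multiple of $V$ extends to $G$}

In this section we determine what happens in characteristic zero. We first show, in any characteristic, that the annihilation property is also necessary.

Let $Q$ be a group, let $W\neq0$ be a finite dimensional $Q$-module, and let $\alpha\in H^2(Q,W)$. Let $G$ be the extension of $Q$ by the vector group $N=W$ that has class $\alpha$. Let $V=k\oplus W$, with $w\in N$ acting by $(c,u)\mapsto(c,u+cw)$.

\begin{prop}\label{P:converse}
The module $V$ is $G$-stable. If $V^{\oplus n}$ extends to $G$, where $n\geq 1$, then $\alpha$ is annihilated by a module of dimension $n$.
\end{prop}

\begin{proof}
The map $(c,u)\mapsto(c,g\cdot u)$ is an isomorphism $V_R\to V_R^g$, so $V$ is stable.

Let $M$ be a $G$-module with $M|_N\cong V^{\oplus n}$. Then $w\in N$ acts on $M$ as $1+\iota(w)$, where $\iota:W\to\End M$ is linear and $G$-equivariant. The quotient $T=M/M^N$ is a $Q$-module of dimension $n$, and $\iota$ induces an isomorphism of $Q$-modules $W\otimes T\to M^N$. A linear splitting of the exact sequence
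\[
0\longrightarrow W\otimes T\longrightarrow M\longrightarrow T\longrightarrow0
\]
gives a cocycle $\phi:G\to W\otimes\End T$ with $\phi(w)=w\otimes\id_T$ for $w\in N$.

Choose a section of schemes $s:Q\to G$ and write $s(g)s(h)=a(g,h)s(gh)$, so that $a$ represents $\alpha$. Applying $\phi$ gives
\[
\phi(s(g))+g\cdot\phi(s(h))=a(g,h)\otimes\id_T+\phi(s(gh)).
\]
Hence $a\otimes\id_T$ is a coboundary, and $\alpha_T=0$.
\end{proof}

\begin{thm}
Suppose that $k$ has characteristic zero, and let $Q$ be a group over $k$. The following are equivalent.
\begin{itemize}
\item[(i)] For every group $G$ and normal subgroup $N$ with $G/N\cong Q$, every finite dimensional $G$-stable $N$-module is numerically $G$-stable.
\item[(ii)] $\dim R_u(Q)\leq1$.
\end{itemize}
\end{thm}

\begin{proof}
Put $U=R_u(Q)$ and $d=\dim U$. The group $Q/U$ is linearly reductive, so
\[
H^i(Q,W)=H^i(U,W)^{Q/U}
\]
for all $i$ and $W$. The same holds for the identity component $Q^0$.

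Suppose that $d\leq1$. Differentiation gives an injective resolution $0\to k\to k[z]\to k[z]\to0$ for $\Ga$. Tensoring it with $W$ shows that $H^2(U,W)=0$ for every $W$. So $Q^0$ has no cohomology in degree two, and it has the annihilation property trivially. Now (i) follows from Proposition~\ref{P:extend}(a) and Lemma~\ref{L:finite}.

Suppose that $d\geq2$. The cohomology $H^*(U,k)$ is that of the nilpotent Lie algebra of $U$ \cite{Ho}, so $H^d(U,k)\neq0$. Taking $W_0=H^d(U,k)^*$, we get $H^d(Q,W_0)\neq0$. By dimension shifting there are a finite dimensional module $W$ and a nonzero class $\alpha\in H^2(Q,W)$. For any $T\neq0$, the map $W\to W\otimes\End T$ is split by the trace divided by $\dim T$. So no module annihilates $\alpha$, and Proposition~\ref{P:converse} shows that (i) fails.
\end{proof}

The smallest of these examples can be checked by hand.

\begin{prop}
Let $G$ be the group of upper unitriangular $3\times3$ matrices, and let $N\cong\Ga$ be its center. Let $V=k[\epsilon]/(\epsilon^2)$, with $a\in N$ acting as multiplication by $1+a\epsilon$. Then $V$ is $G$-stable. In characteristic zero, no nonzero multiple of $V$ extends to $G$. In characteristic $p$, the module $V^{\oplus n}$ extends for some power $n$ of $p$, and it can extend only if $p$ divides $n$.
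\end{prop}

\begin{proof}
The module is stable because $N$ is central. Suppose that $V^{\oplus n}$ extends to $G$. The action commutes with $\epsilon$, so it is a homomorphism
\[
G(k)\longrightarrow GL_n\bigl(k[\epsilon]/(\epsilon^2)\bigr).
\]
The element $a=1$ of $N(k)$ is a commutator in $G(k)$, so its determinant $(1+\epsilon)^n=1+n\epsilon$ equals $1$. Thus $n=0$ in $k$. The existence statement in characteristic $p$ is a case of Theorem~\ref{T:main}.
\end{proof}

\end{document}
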